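\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\grevlex}{\mathrm{grevlex}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\pt}[1]{\mathbf{#1}}
\newcommand{\seg}[2]{(\mathbf{#1},\mathbf{#2}]}

\title{Primality of polyomino ideals by counting vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

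\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mascia, Rinaldo and Romeo on polyomino
ideals whose inner $2$-minors form a graded reverse lexicographic Gr\"obner
basis. Primality follows from one inclusion--exclusion identity, which yields an
explicit toric parametrization and needs none of the original conditions on the
vertices. The remaining assertion of the theorem, on rotated monomial orders,
reduces to six pairs of cubic monomials. As an application, we recover the
forbidden configurations for thin polyominoes.
\end{abstract}

\maketitle

\section*{Introduction}

Ideals of minors of a generic matrix are classical objects of commutative
algebra, see \cite{BV}, and so are their ladder variants \cite{Co}. In
\cite{Qu}, Qureshi attached to a polyomino $\MP$ the ideal $I_\MP$ generated by
the $2$-minors of the rectangles lying inside $\MP$. Much of the later work asks
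when this ideal is prime. It is prime if $\MP$ has no holes, by \cite{HM} and
\cite{QSS}, and if $\MP$ is a rectangle with a convex hole, by \cite{HQ} and
\cite{Sh}. An obstruction to primality, the zig-zag walk, was found in
\cite{MRR1}. A survey is given in \cite{NQ}.

Gr\"obner bases give one approach to the problem. In \cite[Theorem 4.1]{Qu}, the
polyominoes whose inner $2$-minors form a lexicographic Gr\"obner basis are
characterized by a condition on pairs of rectangles, called (Q) below. Mascia,
Rinaldo and Romeo \cite{MRR2} met the same condition for graded reverse
lexicographic orders. Their main theorem, \cite[Theorem 2.4]{MRR2}, assumes also
that every vertex $v$ avoids one of certain configurations $\pi_k$. It concludes
that the minors remain a Gr\"obner basis when the order is rotated to make $x_v$
the smallest variable, and that $I_\MP$ is prime. The first conclusion is proved
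by going through the relative positions of two rectangles and of $v$. The second
is deduced from the first by saturation. Recently, Wang and Guo
\cite[Theorem 4.1]{WG} proved that (Q) alone implies primality, in the wider
setting of natural polyocollections. Their method is to reduce integer labelings
of the vertices by sequences of moves, with the help of a zero-sum condition.

In this work, we prove both conclusions of \cite[Theorem 2.4]{MRR2} from the
definitions. The statements are those of \cite{MRR2} and \cite{WG}; our
contribution is the proof. For primality we need no $S$-polynomials, no
saturation and no reduction of labelings.

In Section~\ref{sec:pre}, we attach two counts to a monomial and a point $a$: the
number $F_a$ of its vertices below and to the left of $a$, and the number $G_a$
of its vertices that are the upper right corner of an inner rectangle starting
at $a$. Counts of the first kind are known. They occur in the toric
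parametrizations of \cite{Sh} and \cite{MRR1}, and they underlie the zero-sum
condition (see \cite{WG} and its references). The step that we believe to be new
is that, under (Q), every inner $2$-minor changes $F_a$ and $G_a$ by the same
amount (see Lemma~\ref{lem:key}). In Section~\ref{sec:gb}, we show that the
differences $F_a-G_a$ separate the standard monomials. By a familiar argument for
toric ideals (compare \cite{St}), this gives the Gr\"obner basis and the
primality together (see Proposition~\ref{prop:prime}). We then treat the rotated
orders with one table (see Proposition~\ref{prop:rot}), and obtain the main
theorem (see Theorem~\ref{thm:main}). Buchberger's criterion, used for the
rotated orders, is the only result that we quote beyond the division algorithm.
In Section~\ref{sec:thin}, which is not needed for the main theorem, we
specialize (Q) to thin polyominoes (see Corollary~\ref{cor:thin}).

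\section{Preliminaries and two counting functions}\label{sec:pre}

We write points of $\ZZ^2$ as $a=(a_1,a_2)$, and $a\le b$ means $a_1\le b_1$ and
$a_2\le b_2$. The interval $[a,b]=\{w\in\ZZ^2: a\le w\le b\}$ is \emph{proper} if
$a_1<b_1$ and $a_2<b_2$. Its \emph{diagonal corners} are then $a,b$, and its
\emph{anti-diagonal corners} are $(a_1,b_2)$, $(b_1,a_2)$. The \emph{cell} at $a$
is $C_a=[a,a+(1,1)]$.

Throughout, $\MP$ is a finite set of cells and $V(\MP)$ is the set of their
corners. A \emph{polyomino} is such a set which is connected through edges, but
we never use connectedness. A proper interval is \emph{inner} if all its cells
lie in $\MP$. We write
\[
a\prec b \quad\text{if $[a,b]$ is an inner interval.}
\]

Fix a field $\KK$ and put $S=\KK[x_v: v\in V(\MP)]$. An inner interval $[a,b]$
with anti-diagonal corners $c,d$ gives the \emph{inner $2$-minor}
$x_ax_b-x_cx_d$. These binomials form a set $\MM$, and $I_\MP$ is the ideal that
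they generate. Let $\Lambda\subseteq\ZZ^{V(\MP)}$ be spanned by the vectors
$\mathbf e_a+\mathbf e_b-\mathbf e_c-\mathbf e_d$ of the cells of $\MP$. The
\emph{lattice ideal} $I_\Lambda$ is generated by the binomials
$x^\alpha-x^\beta$ with $\alpha-\beta\in\Lambda$. The vector of an inner interval
is the sum of the vectors of its cells, so $I_\MP\subseteq I_\Lambda$.

Given a monomial order, a monomial is \emph{standard} if it is not divisible by
the leading monomial of any element of $\MM$. We take the elements of $\MM$ up to
sign. They are quadrics, and no monomial occurs in two of them. Hence, whenever
$\MM$ is a Gr\"obner basis, it is the reduced one.

A \emph{grid} consists of the nine points in which three columns of $\ZZ^2$ meet
three rows, not necessarily consecutive. We name its points $\pt1,\dots,\pt9$ and
its four \emph{blocks} $\NW,\NE,\SW,\SE$ as in Figure~\ref{fig:grid}. We
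abbreviate $x_{\pt1}x_{\pt5}x_{\pt9}$ to $\pt{159}$, and so on.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.2]
\draw (0,0) grid (2,2);
\foreach \n/\x/\y in {1/0/2,2/0/1,3/0/0,4/1/2,5/1/1,6/1/0,7/2/2,8/2/1,9/2/0}
  {\node[circle,fill=white,inner sep=1pt] at (\x,\y) {$\mathbf{\n}$};}
\node at (0.5,1.5) {\small NW};
\node at (1.5,1.5) {\small NE};
\node at (0.5,0.5) {\small SW};
\node at (1.5,0.5) {\small SE};
\end{tikzpicture}
\caption{A grid.}\label{fig:grid}
\end{figure}

\begin{definition}[\cite{Qu}]
We say that $\MP$ satisfies (Q) if, in every grid in which $\SW$ and $\NE$ are
inner, at least one of $\NW$ and $\SE$ is inner.
\end{definition}

We identify a monomial $u$ with the multiset of its vertices. For $a\in\ZZ^2$,
counting with multiplicity, we put
\[
F_a(u)=\#\{w\in u: w\le a\},\qquad G_a(u)=\#\{w\in u: a\prec w\}.
\]
Let $\chi(A)$ be $1$ if the statement $A$ is true, and $0$ otherwise. For a
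proper interval $[p,q]$ with anti-diagonal corners $r,s$, we have
\begin{equation}\label{eq:F}
F_a(x_px_q)-F_a(x_rx_s)
=\prod_{j=1}^{2}\bigl(\chi(p_j\le a_j)-\chi(q_j\le a_j)\bigr)
=\chi\bigl(C_a\subseteq[p,q]\bigr).
\end{equation}

\begin{lemma}\label{lem:inv}
Let $u,u'$ be monomials with $u-u'\in I_\MP$. Then $u$ and $u'$ have equally many
vertices in each row and in each column, and $F_a(u)=F_a(u')$ whenever
$C_a\notin\MP$.
\end{lemma}

\begin{proof}
Each of these counts is a grading of $S$ for which the inner $2$-minors are
homogeneous; for $F_a$ this is \eqref{eq:F}. If $u$ and $u'$ had different
degrees, then $u\in I_\MP$. This is impossible, as $I_\MP$ vanishes at
$(1,\dots,1)$.
\end{proof}

The next lemma says that, under (Q), formula \eqref{eq:F} holds for $G_a$ on all
inner intervals.

\begin{lemma}\label{lem:key}
Assume \textup{(Q)}. Let $[p,q]$ be an inner interval, with $r=(p_1,q_2)$ and
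$s=(q_1,p_2)$. Then, for all $a\in\ZZ^2$,
\[
\chi(a\prec p)+\chi(a\prec q)-\chi(a\prec r)-\chi(a\prec s)
=\chi\bigl(C_a\subseteq[p,q]\bigr).
\]
\end{lemma}

\begin{proof}
All terms vanish unless $a_1<q_1$ and $a_2<q_2$, so assume these inequalities. If
$p\le a$, then $q$ is the only corner $w$ with $a\prec w$, and both sides equal
$1$. Otherwise the right side is $0$.

If $a_1<p_1$ and $a_2\ge p_2$, then $a\not\prec p$ and $a\not\prec s$. The
interval $[a,q]$ consists of $[a,r]$ and a part of $[p,q]$, so $a\prec q$ if and
only if $a\prec r$. Thus the left side is $0$. The case $a_1\ge p_1$, $a_2<p_2$
is symmetric.

Finally, let $a_1<p_1$ and $a_2<p_2$. Consider the grid with $\SW=[a,p]$ and
$\NE=[p,q]$, in which $[a,r]=\SW\cup\NW$ and $[a,s]=\SW\cup\SE$. Since $\NE$ is
inner,
\[
a\prec q\iff(a\prec r\text{ and }a\prec s),\qquad
a\prec p\iff(a\prec r\text{ or }a\prec s),
\]
where the last implication from left to right is (Q). The left side is $0$ by
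inclusion--exclusion.
\end{proof}

\section{Quadratic Gr\"obner basis and primality}\label{sec:gb}

Call a monomial order \emph{diagonal} if the leading monomial of every inner
$2$-minor is the product over its diagonal corners. Since $F_a$ and $G_a$ are
additive on products, there is a homomorphism of $\KK$-algebras
\[
\varphi\colon S\longrightarrow\KK[t_a^{\pm1}:a\in V(\MP)],\qquad
\varphi(u)=\prod_{a\in V(\MP)}t_a^{F_a(u)-G_a(u)}
\quad\text{for monomials }u.
\]

\begin{proposition}\label{prop:prime}
The set $\MM$ is a Gr\"obner basis of $I_\MP$ for a given diagonal order if and
only if $\MP$ satisfies \textup{(Q)}. In this case
$I_\MP=I_\Lambda=\ker\varphi$, and so $I_\MP$ is prime.
\end{proposition}

\begin{proof}
Suppose that (Q) fails in some grid. Then $I_\MP$ contains
\[
\pt{348}-\pt{267}
=x_{\pt7}(x_{\pt3}x_{\pt5}-x_{\pt2}x_{\pt6})
-x_{\pt3}(x_{\pt5}x_{\pt7}-x_{\pt4}x_{\pt8}).
\]
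None of $[\pt3,\pt4]$, $[\pt3,\pt8]$, $[\pt2,\pt7]$, $[\pt6,\pt7]$ is inner, so
both $\pt{348}$ and $\pt{267}$ are standard. Hence $\MM$ is not a Gr\"obner
basis.

Now assume (Q). By \eqref{eq:F} and Lemma~\ref{lem:key}, the two monomials of an
inner $2$-minor have the same image under $\varphi$. Therefore
$I_\MP\subseteq I_\Lambda\subseteq\ker\varphi$.

Let $u\ne u'$ be monomials with $\varphi(u)=\varphi(u')$. Among the vertices
whose exponents in $u$ and $u'$ differ, choose $a$ minimal with respect to $\le$.
Say that its exponent is larger in $u$. Then $x_a$ divides $u$ and, by
minimality, $F_a(u)>F_a(u')$. Comparing the exponents of $t_a$, we get
$G_a(u)>G_a(u')\ge0$. So $u$ has a vertex $b$ with $a\prec b$. Then $x_ax_b$
divides $u$, and $u$ is not standard.

Thus $\varphi$ sends distinct standard monomials to distinct Laurent monomials.
The remainder of any $f\in\ker\varphi$ on division by $\MM$ is a combination of
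standard monomials lying in $\ker\varphi$, so it is zero. Hence
$\ker\varphi=I_\MP$, and $\MM$ is a Gr\"obner basis.
\end{proof}

We turn to the orders of \cite{MRR2}. Put $a<^1b$ if $a_1<b_1$, or if $a_1=b_1$
and $a_2>b_2$. In a grid, $\pt1<^1\pt2<^1\dots<^1\pt9$. For $k=1,\dots,8$, put
$a<^kb$ if $\sigma_k(a)<^1\sigma_k(b)$, where $\sigma_k$ is the symmetry in
Table~\ref{tab:sym}. The odd $\sigma_k$ preserve diagonal corners, and the even
ones exchange them with anti-diagonal corners.

\begin{table}[H]
\centering\small
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|cccccccc}
$k$&1&2&3&4&5&6&7&8\\ \hline
$\sigma_k(x,y)$&$(x,y)$&$(-x,y)$&$(-x,-y)$&$(x,-y)$&$(y,x)$&$(y,-x)$&$(-y,-x)$&$(-y,x)$
\end{tabular}
\medskip
\caption{The symmetries that give the eight orders.}\label{tab:sym}
\end{table}

Let $<^k_{\grevlex}$ be the graded reverse lexicographic order with the variables
ordered by $<^k$. For $v\in V(\MP)$, the \emph{rotated order} $<^k_v$ is the
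graded reverse lexicographic order in which the variables, from the smallest, are
first the $x_w$ with $v\le^kw$ and then the $x_w$ with $w<^kv$, each group being
ordered by $<^k$. In all these orders, the leading monomial of an inner $2$-minor
is the one that avoids the smallest of its four variables. In particular,
$<^1_{\grevlex}$ is diagonal.

\begin{definition}\label{def:pi}
A vertex $v$ \emph{satisfies $\pi_1$} if there is a grid in which $\NW$ and $\NE$
are inner and one of the following holds:
\begin{itemize}
\item[(I)] $v=\pt2$, the block $\SW$ is inner, and $\SE$ is not;
\item[(II)] $v=\pt5$, the block $\SE$ is inner, and $\SW$ is not.
\end{itemize}
It \emph{satisfies $\pi_k$} if $\sigma_k(v)$ satisfies $\pi_1$ in
$\sigma_k(\MP)$.
\end{definition}

These are the orders and the conditions of
\cite[Tables 1 and 2, Definition 2.2]{MRR2}.

\begin{proposition}\label{prop:rot}
If $\MP$ satisfies \textup{(Q)} and $v\in V(\MP)$ does not satisfy $\pi_1$, then
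$\MM$ is a Gr\"obner basis of $I_\MP$ for $<^1_v$.
\end{proposition}

\begin{proof}
Write $(c,b]=\{w\in\ZZ^2:c<^1w\le^1b\}$. The corners of an inner interval $[a,b]$
are ordered as $c<^1a<^1b<^1d$, where $c$ is the upper left one. The smallest of
the four variables for $<^1_v$ is $x_a$ or $x_b$ exactly when $v\in(c,b]$. This
gives the following rule.
\begin{itemize}
\item[(R)] If $x_ax_b$ divides a standard monomial, then $v\in(c,b]$. If $x_cx_d$
divides a standard monomial, then $v\notin(c,b]$.
\end{itemize}

Suppose that $\MM$ is not a Gr\"obner basis. By Buchberger's criterion
\cite[Chapter~2]{CLO}, there are two elements of $\MM$ whose leading monomials
are not coprime and whose $S$-polynomial has a nonzero remainder. This
$S$-polynomial is a difference of two cubic monomials, and hence so is the
remainder. We obtain standard cubic monomials $u\ne u'$ with $u-u'\in I_\MP$. By
Lemma~\ref{lem:inv}, they have the same rows and columns, with multiplicity.

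The monomials $u$ and $u'$ have no common vertex. Otherwise, cancelling it would
leave the two pairs of opposite corners of a proper interval. By \eqref{eq:F} and
Lemma~\ref{lem:inv} this interval would be inner, so $u$ or $u'$ would not be
standard. Next, no row contains two vertices of $u$. Otherwise it would also
contain two vertices of $u'$, and these two pairs, being drawn from the same
multiset of three columns, would share a vertex. The same holds for columns.

Therefore $u$ and $u'$ are two disjoint transversals of a grid. That is, they
both lie in $\{\pt{159},\pt{267},\pt{348}\}$ or both lie in
$\{\pt{168},\pt{249},\pt{357}\}$. If $C_a$ is a cell of a given block, $F_a$
counts the grid points listed below, and takes the following values.
\[
\begin{array}{c|l|ccc|ccc}
\text{block}&\text{points}&\pt{159}&\pt{267}&\pt{348}&\pt{168}&\pt{249}&\pt{357}\\ \hline
\SW&\pt3&0&0&1&0&0&1\\
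\NW&\pt2,\pt3&0&1&1&0&1&1\\
\SE&\pt3,\pt6&0&1&1&1&0&1\\
\NE&\pt2,\pt3,\pt5,\pt6&1&2&1&1&1&2
\end{array}
\]
By Lemma~\ref{lem:inv}, every block on which the values for $u$ and $u'$ differ
is inner. Table~\ref{tab:six} lists these blocks for the six possible pairs,
together with what (R) says about some quadratic divisors of $u$ and $u'$.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
$u,u'$&inner blocks&divisor: consequence of (R)\\ \hline
$\pt{168},\pt{249}$&$\NW,\SE$&
 $\pt{24}$: $v\in\seg14$;\quad $\pt{68}$: $v\in\seg58$\\
$\pt{168},\pt{357}$&$\SW,\NW,\NE$&
 $\pt{57}$: $v\in\seg47$;\quad $\pt{18}$: $v\notin\seg17$\\
$\pt{249},\pt{357}$&$\SW,\SE,\NE$&
 $\pt{57}$: $v\in\seg47$;\quad $\pt{49}$: $v\notin\seg47$\\
$\pt{159},\pt{348}$&$\SW,\NW,\SE$&
 $\pt{34}$: $v\in\seg14$;\quad $\pt{15}$: $v\notin\seg14$\\
$\pt{159},\pt{267}$&$\NW,\SE,\NE$&
 $\pt{27}$: $v\in\seg17$;\quad $\pt{15}$: $v\notin\seg14$;\quad
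 $\pt{59}$: $v\notin\seg58$\\
$\pt{267},\pt{348}$&$\SW,\NE$&
 $\pt{26}$: $v\notin\seg25$;\quad $\pt{48}$: $v\notin\seg47$
\end{tabular}
\medskip
\caption{The six pairs.}\label{tab:six}
\end{table}

Each of the first four lines is contradictory. In the fifth line, $v\in\seg45$.
Then $\SW$ is not inner, for otherwise $\pt{26}$ would give $v\notin\seg25$. In
the sixth line, $\SE$ is not inner, for otherwise $\pt{67}$ would give
$v\in\seg47$. So $\NW$ is inner by (Q), and $\pt{34}$ gives $v\in\seg14$. As
$v\notin\seg25$, we get $v\in\seg12$.

In both remaining cases, move the middle row of the grid up, if necessary, until
it passes through $v$. The upper blocks stay proper and inner. The lower blocks
gain only cells of $\MP$, so each is inner exactly if it was before. The new grid
shows that $v$ satisfies $\pi_1$, by (II) in the fifth line and by (I) in the
sixth. This contradicts the hypothesis.
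\end{proof}

The main theorem now follows. It contains \cite[Theorem 2.4]{MRR2}, where it is
assumed in addition that a $k=k_v$ as in (1) exists for every vertex $v$.

\begin{theorem}\label{thm:main}
Let $\MP$ be a polyomino, or any finite set of cells. Suppose that $\MM$ is the
reduced Gr\"obner basis of $I_\MP$ for $<^i_{\grevlex}$, for some
$i\in\{1,\dots,8\}$. Then:
\begin{enumerate}
\item if $k\equiv i\pmod 2$ and $v\in V(\MP)$ does not satisfy $\pi_k$, then
$\MM$ is the reduced Gr\"obner basis of $I_\MP$ for $<^k_v$;
\item $I_\MP=I_\Lambda$, and this ideal is prime.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k\equiv i\pmod2$. Renaming each $x_w$ as $x_{\sigma_k(w)}$ carries $\MM$,
$I_\MP$ and $I_\Lambda$ to the corresponding objects for $\sigma_k(\MP)$. It
turns $<^k_v$ into $<^1_{\sigma_k(v)}$. It also turns $<^i_{\grevlex}$ into a
diagonal order, because $\sigma_i$ and $\sigma_k$ send the same pair of corners
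of an interval to the diagonal. By Proposition~\ref{prop:prime}, the set
$\sigma_k(\MP)$ satisfies (Q), and (2) holds. Proposition~\ref{prop:rot}, applied
to $\sigma_k(\MP)$ and $\sigma_k(v)$, gives (1).
\end{proof}

\begin{remark}
A suitable $k_v$ need not exist. Let $\MP$ be the square $[(-2,-2),(2,2)]$
without its lower left and upper right cells. If $\SW$ and $\NE$ are inner in a
grid, then $\NW$ lies in the square and misses its bottom row and its right
column of cells. So (Q) holds. The grid with both coordinates in $\{-2,0,1\}$
shows that the origin satisfies $\pi_1$. Since $\sigma_3,\sigma_5,\sigma_7$
preserve $\MP$, the origin satisfies $\pi_k$ for every odd $k$.
\end{remark}

\section{Thin polyominoes}\label{sec:thin}

We end by restating (Q) in terms of cells. An \emph{obstruction} is an
$m\times n$ rectangle of cells, with $m,n\ge2$, in which the upper left cell and
the lower right cell are precisely the cells not in $\MP$.

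\begin{proposition}\label{prop:obs}
The set $\MP$ satisfies \textup{(Q)} if and only if it has no obstruction.
\end{proposition}

\begin{proof}
Divide an obstruction into four blocks so that $\NW$ is its upper left cell. In
this grid (Q) fails. Conversely, suppose that (Q) fails in a grid. Choose cells
$X$ in $\NW$ and $Y$ in $\SE$, both outside $\MP$, that span a rectangle of least
area. Any other cell of this rectangle outside $\MP$ would lie in $\NW$ or $\SE$,
and could replace $X$ or $Y$ to give a smaller area. So the rectangle is an
obstruction.
\end{proof}

A polyomino is \emph{thin} if it contains no $2\times2$ square of cells.

\begin{corollary}\label{cor:thin}
A thin polyomino $\MP$ satisfies \textup{(Q)} if and only if it has no
obstruction of size $2\times2$, $2\times3$ or $3\times2$. In this case $I_\MP$ is
prime.
\end{corollary}

\begin{proof}
An obstruction of any other size contains a $2\times2$ square of cells of $\MP$.
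Now apply Propositions~\ref{prop:obs} and~\ref{prop:prime}.
\end{proof}

These three obstructions and their mirror images are the configurations of
\cite[Theorem 3.4]{MRR2}. They are used there to show that subgrid polyominoes,
and thin cycles whose maximal inner intervals have length at least $3$, have
prime ideals.

\begin{thebibliography}{99}

\bibitem{BV} W. Bruns, U. Vetter, \emph{Determinantal Rings}, Lecture Notes in
Math. 1327, Springer, 1988.

\bibitem{Co} A. Conca, \emph{Ladder determinantal rings}, J. Pure Appl. Algebra
98 (1995), 119--134.

\bibitem{CLO} D. Cox, J. Little, D. O'Shea, \emph{Ideals, Varieties, and
Algorithms}, 4th ed., Springer, 2015.

\bibitem{HM} J. Herzog, S. Saeedi Madani, \emph{The coordinate ring of a simple
polyomino}, Illinois J. Math. 58 (2014), 981--995.

\bibitem{HQ} T. Hibi, A. A. Qureshi, \emph{Nonsimple polyominoes and prime
ideals}, Illinois J. Math. 59 (2015), 391--398.

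\bibitem{MRR1} C. Mascia, G. Rinaldo, F. Romeo, \emph{Primality of multiply
connected polyominoes}, Illinois J. Math. 64 (2020), 291--304.

\bibitem{MRR2} C. Mascia, G. Rinaldo, F. Romeo, \emph{Primality of polyomino
ideals by quadratic Gr\"obner basis}, Math. Nachr. 295 (2022), 593--606.
Statement numbers refer to arXiv:2005.08758.

\bibitem{NQ} F. Navarra, A. A. Qureshi, \emph{Recent advances in the theory of
polyomino ideals}, arXiv:2511.22778.

\bibitem{Qu} A. A. Qureshi, \emph{Ideals generated by $2$-minors, collections of
cells and stack polyominoes}, J. Algebra 357 (2012), 279--303.

\bibitem{QSS} A. A. Qureshi, T. Shibuta, A. Shikama, \emph{Simple polyominoes are
prime}, J. Commut. Algebra 9 (2017), 413--422.

\bibitem{Sh} A. Shikama, \emph{Toric representation of algebras defined by
certain nonsimple polyominoes}, J. Commut. Algebra 10 (2018), 265--274.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes},
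University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem{WG} H. Wang, J. Guo, \emph{A class of polyocollection ideals with
quadratic Gr\"obner bases}, arXiv:2607.22108 (2026).

\end{thebibliography}

\end{document}
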